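\documentclass{article}

\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\bA}{\bs{A}}\newcommand{\bB}{\bs{B}}\newcommand{\bI}{\bs{I}}
\newcommand{\bP}{\bs{P}}\newcommand{\bU}{\bs{U}}\newcommand{\bX}{\bs{X}}
\newcommand{\bY}{\bs{Y}}\newcommand{\bZ}{\bs{Z}}\newcommand{\bS}{\bs{\Sigma}}
\newcommand{\be}{\bs{e}}\newcommand{\bu}{\bs{u}}\newcommand{\bv}{\bs{v}}
\newcommand{\bw}{\bs{w}}\newcommand{\bx}{\bs{x}}\newcommand{\by}{\bs{y}}
\newcommand{\bz}{\bs{z}}\newcommand{\bxi}{\bs{\xi}}
\newcommand{\cD}{\mathcal{D}}\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\tr}{\operatorname{tr}}

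\title{A second gap for equiangular tight frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every $d\geq6$, no complex $d\times n$ equiangular tight frame satisfies
\[
d^2-d+1-\sqrt{d}<n<d^2-d.
\]
This interval lies below the Singer--Zauner gap of Fickus, Jasper and Mixon.
It comes from a duality: an equiangular tight frame with $n$ slightly less than $d^2$ is unbiased to another one with $d^2+1-n$ vectors.
We also remove the tightness hypothesis from the Singer--Zauner gap.
\end{abstract}

\section{Introduction}

Unit vectors $\bx_1,\ldots,\bx_n\in\mathbb{C}^d$ are \textit{equiangular} if there is $\alpha\in[0,1)$ such that $|\bx_\ell^*\bx_m|=\alpha$ whenever $\ell\neq m$.
The matrix $\bX\in\mathbb{C}^{d\times n}$ with these columns is an \textit{equiangular tight frame} if in addition $\bX\bX^*=\frac{n}{d}\bI$, in which case
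\[
\alpha^2=\frac{n-d}{d(n-1)}.
\]
(We allow $\alpha=0$, so orthonormal bases qualify.)
These frames are the line packings that meet the Welch bound~\cite{Welch}, and the known constructions are surveyed in~\cite{FickusM}.

Few pairs $(d,n)$ have been ruled out.
Equiangular vectors obey Gerzon's bound $n\leq d^2$~\cite{LemmensS}, and equality is the subject of Zauner's conjecture~\cite{Zauner}.
Sz\"oll\H{o}si~\cite{Szollosi} excluded $(3,8)$ by computer algebra.
Recently, Fickus, Jasper and Mixon~\cite{FickusJM} established the \textit{Singer--Zauner gap}: no equiangular tight frame has $d^2-d+1<n<d^2$.
Each of these conditions also applies to the Naimark complement, which is an $(n-d)\times n$ equiangular tight frame.
We know of no other restrictions.
Fickus has conjectured a much stronger one, namely, that one of $d$, $n-d$ and $n-1$ must divide the product of the other two~\cite{Mixon}.

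The Singer--Zauner gap cannot simply be widened, since Singer's difference sets~\cite{Singer} give frames with $n=d^2-d+1$ when $d-1$ is a prime power.
We therefore look below this value, and we write
\[
k:=d^2-d+1-n
\]
for the distance to it.
Our main result is a second gap.

\begin{theorem}
\label{thm.second gap}
Suppose a complex $d\times n$ equiangular tight frame exists with $k\geq2$ and $d\geq\binom{k+2}{2}$.
Then $d=k(k-1)$ or $d\leq(k-1)^2$.
In particular:
\begin{itemize}
\item[(a)] If $d\geq6$, no complex equiangular tight frame has $d^2-d+1-\sqrt{d}<n<d^2-d$.
\item[(b)] If $d\geq28$, a complex equiangular tight frame with $n>d^2-d-\sqrt{d}$ must have
\[
n\in\{d^2,\ d^2-d+1,\ d^2-d\}
\qquad\text{or}\qquad
d=k(k-1).
\]
\end{itemize}
\end{theorem}

For example, there are no equiangular tight frames of size $6\times29$, $7\times41$ or $10\times88$.
In every case that survives in~(b), $d$ divides $(n-1)(n-d)$.
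Thus, Fickus's conjecture holds whenever $d\geq28$ and $n>d^2-d-\sqrt{d}$.

To see where the gap comes from, note that all entries of a Singer frame have modulus $1/\sqrt{d}$, so the frame is unbiased to the standard basis.
Bodmann and Haas~\cite{BodmannH} showed that the frame and the basis together form a weighted projective $2$-design with $d^2+1$ points.
It turns out that such a companion is unavoidable, and that it persists for $k>0$.
The result is a pair of mutually unbiased equiangular tight frames in the spirit of~\cite{FickusMayo}.

\begin{theorem}
\label{thm.companion}
Let $\bX$ be a complex $d\times n$ equiangular tight frame with $n<d^2$, $(d,n)\neq(3,6)$ and
\begin{equation}
\label{eq.hypothesis}
d\geq\min\Big\{\tbinom{k+2}{2},\ 6k+1\Big\}.
\end{equation}
Then there is a $d\times(d^2+1-n)$ equiangular tight frame $\bU$ such that every entry of $\bX^*\bU$ has modulus $1/\sqrt{d}$.
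The $d^2+1$ columns of $\bX$ and $\bU$ form a weighted projective $2$-design.
\end{theorem}

Condition~\eqref{eq.hypothesis} covers the whole range $d^2-\frac{7}{6}(d-1)\leq n<d^2$.
Taking $k=0$ shows that every $d\times(d^2-d+1)$ equiangular tight frame has entries of constant modulus in some orthonormal basis.
The exception $(3,6)$ is genuine: a unit vector $\bu$ unbiased to the six diagonals of the icosahedron would satisfy $\operatorname{Re}(\bu\bu^*)=\frac13\bI$, but the left-hand side has rank at most $2$.

The same approach strengthens the Singer--Zauner gap itself.

\begin{theorem}
\label{thm.nontight}
Any $n>d^2-d+1$ equiangular vectors in $\mathbb{C}^d$, tight or not, have $\alpha^2=\frac{1}{d+1}$.
\end{theorem}

For a tight frame, $\alpha^2=\frac{1}{d+1}$ forces $n=d^2$, so this contains the theorem of~\cite{FickusJM}.
Singer frames show that the threshold is sharp when $d-1$ is a prime power.

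One might hope that $d^2$ and $d^2-d+1$ are the only sizes of equiangular tight frames above $\binom{d+1}{2}$.
We do not prove this.
In particular, we do not exclude $n=d^2-d$, which Fickus's conjecture permits and which occurs for $d=3$.
The small cases $(4,11)$ and $(5,19)$ also escape our estimates.

The proofs borrow several ideas.
Projection onto the span of the matrices $\bx_m\bx_m^*$ was used for equiangular lines by Balla~\cite{Balla}.
The symmetry~\eqref{eq.flat} below is that of a flat bilinear form, as studied by Cartan~\cite{Cartan} and Moore~\cite{Moore}, and the maximal-rank argument in Section~\ref{sec.nontight} is Moore's.
The central step in Section~\ref{sec.main} is modeled on Allendoerfer's derivation of the Codazzi and Ricci equations from the Gauss equation~\cite{Allendoerfer}, with norm estimates replacing his nondegeneracy hypothesis.
It produces a commuting extension in the sense of Strassen~\cite{Strassen}; see also~\cite{Koiran}.
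None of these results is assumed below.

\section{Proof of the main result}
\label{sec.main}

We first prove Theorem~\ref{thm.companion}.
Matrices and tensors carry the entrywise inner product, which is conjugate-linear in its first argument, and $\Pi_{\mathcal{V}}$ denotes orthogonal projection onto a subspace $\mathcal{V}$.

For now, let $\bx_1,\ldots,\bx_n\in\mathbb{C}^d$ be any equiangular vectors, and put
\[
\bP_m:=\bx_m\bx_m^*,
\qquad
\bS:=\sum_m\bP_m,
\qquad
\cD:=\operatorname{span}_{\mathbb{C}}\{\bP_\ell-\bP_m\}_{\ell,m}.
\]
The Gram matrix of the $\bP_m$ has $1$ on the diagonal and $\alpha^2<1$ elsewhere, so $\dim\cD=n-1$ and $\bS\perp\cD$.
Define a linear map on $\mathbb{C}^{d\times d}$ by
\begin{equation}
\label{eq.Phi}
\Phi(\bA):=\bA+\tr(\bA)\bI-\frac{1}{1-\alpha^2}\sum_m\tr(\bP_m\bA)\bP_m.
\end{equation}
This map is self-adjoint and satisfies $\Phi(\bA^*)=\Phi(\bA)^*$.
Substituting $\bA=\bx\by^*$ reveals the symmetries
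\begin{equation}
\label{eq.flat}
\Phi(\bx\by^*)\bz=\Phi(\bz\by^*)\bx,
\qquad
\bw^*\Phi(\bx\by^*)=\by^*\Phi(\bx\bw^*).
\end{equation}
We also have
\begin{equation}
\label{eq.values}
\Phi(\bI)=(d+1)\bI-\frac{1}{1-\alpha^2}\bS,
\qquad
\Phi(\bP_m)=\bI-\frac{\alpha^2}{1-\alpha^2}\bS.
\end{equation}
Thus $\Phi$ vanishes on $\cD$, which consists of traceless matrices.
The sum in~\eqref{eq.Phi} vanishes when $\bA$ is orthogonal to both $\cD$ and $\bS$, and so
\begin{equation}
\label{eq.hyperplane}
\Phi(\bA)=\bA-\Pi_\cD\bA+\tr(\bA)\bI
\qquad\text{whenever }\tr(\bS\bA)=0.
\end{equation}

Now suppose $\bX$ satisfies the hypotheses of Theorem~\ref{thm.companion}, so that $\bS=\frac{n}{d}\bI$.
Put
\[
\cS:=\cD^\perp=\big\{\bB:\bx_m^*\bB\bx_m=\tfrac1d\tr(\bB)\text{ for all }m\big\},
\qquad
\varepsilon:=\frac{k}{d-1},
\qquad
\sigma:=1+\varepsilon=\frac{d^2-n}{d-1}>0.
\]
The space $\cS$ contains $\bI$, is closed under adjoints, and has dimension $d^2+1-n=d+k$.
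Since $1-\alpha^2=\frac{n(d-1)}{d(n-1)}$, equations~\eqref{eq.values} and~\eqref{eq.hyperplane} give
\begin{equation}
\label{eq.tight Phi}
\Phi(\bA)=\Pi_\cS\bA+\frac{\varepsilon}{d}\tr(\bA)\bI,
\qquad
\Phi(\bI)=\sigma\bI,
\qquad
\Phi(\bP_m)=\frac{\sigma}{d}\bI.
\end{equation}
In particular, $\Phi$ is positive semidefinite with image $\cS$.
Our goal is to find a basis for $\cS$ that consists of rank-one projections.

Equip $\cS$ with the symmetric \textit{bilinear} form
\[
(\bA,\bB):=\tr(\bA\bB)-\gamma\tr(\bA)\tr(\bB),
\qquad
\gamma:=\frac{\varepsilon}{\sigma d}.
\]
By~\eqref{eq.tight Phi}, this choice of $\gamma$ gives
\begin{equation}
\label{eq.reproducing}
(\Phi(\bA),\bB)=\tr(\bA\bB)
\qquad\text{for all }\bA\in\mathbb{C}^{d\times d},\ \bB\in\cS.
\end{equation}
Since $(\bI,\bI)=d/\sigma$, the form is positive definite on the Hermitian members of $\cS$.
Hence it has an orthonormal basis of Hermitian matrices $\bZ_1,\ldots,\bZ_{d+k}$, and $\Phi(\bA)=\sum_\ell\tr(\bA\bZ_\ell)\bZ_\ell$.
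Then~\eqref{eq.flat} gives $\Phi(\bx\by^*)\bz=\sum_\ell(\by^*\bZ_\ell\bz)\bZ_\ell\bx$, which means that
\begin{equation}
\label{eq.Kraus}
\Phi(\bA)=\sum_\ell\bZ_\ell\bA\bZ_\ell,
\qquad\text{and so}\qquad
\sum_\ell\bZ_\ell^2=\sigma\bI.
\end{equation}

The argument turns on the subspace
\[
\cN:=\{\bY\in\cS:\bY\bx_1=\mathbf{0}\}.
\]
Its members are traceless, since $\tr(\bY)=d\,\bx_1^*\bY\bx_1$.

\begin{lemma}
\label{lem.small}
The space $\cN$ has dimension $k$, and every orthonormal basis $\bY_1,\ldots,\bY_k$ for $\cN$ (in the entrywise inner product) satisfies $\sum_\nu\bY_\nu^*\bY_\nu\preceq\varepsilon\bI$.
\end{lemma}

\begin{proof}
Let $\be_1,\ldots,\be_d$ be the standard basis, and put $\bA_b:=\sqrt{d/\sigma}\,\Phi(\be_b\bx_1^*)$.
By~\eqref{eq.flat} and~\eqref{eq.tight Phi}, we have $\bA_b\bx_1=\sqrt{\sigma/d}\,\be_b$.
So the map $\bB\mapsto\bB\bx_1$ takes $\cS$ onto $\mathbb{C}^d$, and $\dim\cN=k$.
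In particular, $k\geq0$, so $\sigma\geq1$ and $\Phi^2\succeq\Phi$.

Next, \eqref{eq.reproducing} gives $(\bA_b^*,\bB)=\sqrt{d/\sigma}\,\be_b^*\bB\bx_1$.
It follows that the $\bA_b$ and the $\bY_\nu$ together form an orthonormal basis for $\cS$ with respect to the Hermitian form $(\bA^*,\bB)$.
This basis differs from $\{\bZ_\ell\}$ by a unitary change of coordinates, so
\[
\sum_b\bA_b^*\bA_b+\sum_\nu\bY_\nu^*\bY_\nu=\sum_\ell\bZ_\ell^2=\sigma\bI.
\]
Finally, two applications of~\eqref{eq.flat} show that for every $\bx$,
\[
\sum_b\|\bA_b\bx\|^2
=\frac{d}{\sigma}\|\Phi(\bx\bx_1^*)\|^2
\geq\frac{d}{\sigma}\langle\bx\bx_1^*,\Phi(\bx\bx_1^*)\rangle
=\frac{d}{\sigma}\,\bx^*\Phi(\bP_1)\bx
=\|\bx\|^2.
\qedhere
\]
\end{proof}

Our hypotheses imply $\varepsilon<\frac12$.
Indeed, \eqref{eq.hypothesis} gives $\varepsilon\leq\frac{2}{k+3}$ or $\varepsilon\leq\frac16$, and if $k=1$, then $d\geq4$.
Fix a basis as in Lemma~\ref{lem.small}, and write $Y^\nu_{ia}$ for the entries of $\bY_\nu$.
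The next lemma contains the two estimates that we need.

\begin{lemma}
\label{lem.flips}
Given complex numbers $E^\nu_{jbc}$, consider the tensor $\Xi_{iajbc}:=\sum_\nu Y^\nu_{ia}E^\nu_{jbc}$, where $i,a,j,b,c\in\{1,\ldots,d\}$.
Let $s$ exchange the indices $a$ and $b$, and let $t$ exchange $i$ and $j$.
If $\Xi\neq0$, then
\begin{itemize}
\item[(a)] $\langle\Xi,s\Xi\rangle\leq\varepsilon\|\Xi\|^2$, and
\item[(b)] $\|\Xi\|^2+\langle\Xi,t\Xi\rangle-2\langle\Xi,s\Xi\rangle>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $k\geq1$ and $\|\Xi\|^2=\sum|E^\nu_{jbc}|^2$.
Let $\bxi_\nu^{jc}\in\mathbb{C}^d$ have $b$th entry $\overline{E^\nu_{jbc}}$.
Then Cauchy--Schwarz and Lemma~\ref{lem.small} give~(a):
\[
\langle\Xi,s\Xi\rangle
=\sum_{j,c,\mu,\nu}\langle\bY_\mu\bxi_\nu^{jc},\bY_\nu\bxi_\mu^{jc}\rangle
\leq\sum_{j,c,\mu,\nu}\|\bY_\nu\bxi_\mu^{jc}\|^2
\leq\varepsilon\|\Xi\|^2.
\]
For~(b), fixing $b$ and $c$ in $\Xi$ leaves a slice $\Psi\in\cN\otimes\mathbb{C}^d$ with indices $i,a,j$, and $\langle\Xi,t\Xi\rangle$ is the sum of $\langle\Psi,t\Psi\rangle$ over the slices.
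We bound $\langle\Psi,t\Psi\rangle$ from below in each case of~\eqref{eq.hypothesis}.

\medskip
\noindent\textit{Case I: $d\geq\binom{k+2}{2}$.}
Take a singular value decomposition $\Psi=\sum_{\nu=1}^k p_\nu\bY'_\nu\otimes\bw_\nu$, where $p_\nu\geq0$, the $\bY'_\nu$ form an orthonormal basis for $\cN$, and the $\bw_\nu$ are orthonormal.
The vectors $\bz_{\mu\nu}:=(\bY'_\nu)^*\bw_\mu$ satisfy $\sum_{\mu,\nu}\bz_{\mu\nu}\bz_{\mu\nu}^*\preceq\varepsilon\bI$ by Lemma~\ref{lem.small}, so the matrix with these columns has operator norm at most $\sqrt{\varepsilon}$.
For $\mu\neq\nu$, it follows that
\[
4\operatorname{Re}\langle\bz_{\mu\nu},\bz_{\nu\mu}\rangle\geq-\|\bz_{\mu\nu}-\bz_{\nu\mu}\|^2\geq-2\varepsilon.
\]
Therefore,
\begin{equation}
\label{eq.t bound}
\langle\Psi,t\Psi\rangle
=\sum_{\mu,\nu}p_\mu p_\nu\langle\bz_{\mu\nu},\bz_{\nu\mu}\rangle
\geq-\frac{\varepsilon}{2}\sum_{\mu\neq\nu}p_\mu p_\nu
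\geq-\frac{(k-1)\varepsilon}{2}\|\Psi\|^2.
\end{equation}
Together with~(a), this shows that the left-hand side of~(b) is at least $(1-\frac{k+3}{2}\varepsilon)\|\Xi\|^2\geq0$.
If $k=1$, this lower bound is positive because $\varepsilon<\frac12$.

If $k\geq2$, it suffices to show that (a) is strict when every slice attains equality in~\eqref{eq.t bound}.
The tensors that attain equality form a subspace, namely, the kernel of a positive semidefinite form.
Each of them has $p_1=\cdots=p_k$, so when it is written as $\sum_\nu\bY_\nu\otimes\bv_\nu$, the Gram matrix of the $\bv_\nu$ is scalar.
Polarizing on this subspace gives
\[
\sum_j\overline{E^\mu_{jbc}}E^\nu_{jac}
=\frac{\delta_{\mu\nu}}{k}\sum_{\rho,j}\overline{E^\rho_{jbc}}E^\rho_{jac},
\]
and so $\langle\Xi,s\Xi\rangle=\frac1k\sum_{j,c,\rho,\nu}\|\bY_\nu\bxi_\rho^{jc}\|^2\leq\frac{\varepsilon}{k}\|\Xi\|^2<\varepsilon\|\Xi\|^2$.

\medskip
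\noindent\textit{Case II: $d\geq6k+1$.}
Normalize a nonzero slice so that $\|\Psi\|=1$, and put $\psi:=\frac12(\Psi-t\Psi)$.
Then
\[
q:=\|\psi\|^2=\langle\psi,\Psi\rangle=\tfrac12\big(1-\langle\Psi,t\Psi\rangle\big).
\]
Let $\Phi$ act on the indices $i,a$.
It fixes $\Psi$, since the members of $\cN$ are traceless, and so Cauchy--Schwarz for $\Phi\succeq0$ gives $q^2\leq\langle\psi,\Phi\psi\rangle$.
Let $Z_\ell^{(i)}$ and $Z_\ell^{(j)}$ denote $\bZ_\ell$ acting on the indices $i$ and $j$, respectively, and let $Z_\ell^{(a)}$ denote $\bZ_\ell^\T$ acting on $a$.
These operators are self-adjoint, and $\Phi=\sum_\ell Z_\ell^{(i)}Z_\ell^{(a)}$ by~\eqref{eq.Kraus}.
By~\eqref{eq.flat}, the expression $\sum_\ell\bZ_\ell\bx\otimes\bZ_\ell\bz$ is symmetric in $\bx$ and $\bz$.
Since $t\psi=-\psi$, it follows that $\sum_\ell Z_\ell^{(i)}Z_\ell^{(j)}\psi=0$, and so~\eqref{eq.Kraus} gives
\[
\sum_\ell\|(Z_\ell^{(i)}+Z_\ell^{(j)})\psi\|^2=2\sigma q,
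\qquad
\sum_\ell\|Z_\ell^{(a)}\psi\|^2=\sigma q.
\]
Using $t\psi=-\psi$ once more,
\[
2q^2
\leq2\langle\psi,\Phi\psi\rangle
=\sum_\ell\big\langle(Z_\ell^{(i)}+Z_\ell^{(j)})\psi,Z_\ell^{(a)}\psi\big\rangle
\leq\sqrt2\,\sigma q.
\]
Thus $\langle\Psi,t\Psi\rangle=1-2q\geq1-\sqrt2\,\sigma$.
Since $\varepsilon\leq\frac16$, the left-hand side of~(b) is at least
\[
\big(2-\sqrt2(1+\varepsilon)-2\varepsilon\big)\|\Xi\|^2\geq\tfrac{10-7\sqrt2}{6}\|\Xi\|^2>0.
\qedhere
\]
\end{proof}

We now build operators on $\cS$ whose common eigenvectors will have rank one.

\begin{lemma}
\label{lem.operators}
There are linear operators $L_{\bx}\colon\cS\to\cS$, depending linearly on $\bx\in\mathbb{C}^d$, that are symmetric with respect to $(\cdot,\cdot)$, commute with each other, and satisfy
\begin{equation}
\label{eq.L}
(L_{\bx}\bB)\bx_1=\bB\bx
\qquad\text{for all }\bB\in\cS.
\end{equation}
\end{lemma}

\begin{proof}
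Put $\beta(\bx,\by):=\Phi(\bx\by^\T)$.
This map is bilinear, and~\eqref{eq.reproducing} reads $(\beta(\bx,\by),\bB)=\by^\T\bB\bx$.
So the space $\cH:=\{\beta(\bx_1,\by):\by\in\mathbb{C}^d\}$ has orthogonal complement $\cN$ with respect to $(\cdot,\cdot)$.
Hence $\dim\cH=d$, and $\by\mapsto\beta(\bx_1,\by)$ is injective.
For each $\bx$, we may then define a bilinear form on $\cH\times\cS$ by sending $\beta(\bx_1,\by)$ and $\bB$ to $\by^\T\bB\bx$.
Its restriction to $\cH\times\cH$ is symmetric by~\eqref{eq.flat}.
Extend it to a symmetric form on $\cS\times\cS$ by declaring it to vanish on $\cH'\times\cH'$, where $\cH'$ is a fixed linear complement of $\cH$.
Write this extension as $(L_{\bx}\,\cdot\,,\cdot)$.
Then $L_{\bx}$ is symmetric and linear in $\bx$, and
\[
L_{\bx}\beta(\bx_1,\by)=\beta(\bx,\by).
\]
Pairing this identity with $\bB$ gives~\eqref{eq.L}.
All of these properties survive if we add to $L_{\bx}$ an operator
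\begin{equation}
\label{eq.correction}
\bB\longmapsto\sum_{c,\mu,\nu}(\be_c^\T\bx)\,D_c^{\mu\nu}\,(\bY_\mu,\bB)\,\bY_\nu,
\qquad
D_c^{\mu\nu}=D_c^{\nu\mu}\in\mathbb{C},
\end{equation}
since it is symmetric and vanishes on $\cH$.
We will use this freedom to achieve commutativity.

Consider the defect
\[
\bs{E}(\bx,\bx',\by):=L_{\bx}\beta(\bx',\by)-L_{\bx'}\beta(\bx,\by).
\]
By~\eqref{eq.L} and~\eqref{eq.flat}, we have $\bs{E}(\bx,\bx',\by)\bx_1=\beta(\bx',\by)\bx-\beta(\bx,\by)\bx'=\mathbf{0}$.
So the defect lies in $\cN$, and we may write $\bs{E}(\be_b,\be_c,\be_j)=\sum_\nu E^\nu_{jbc}\bY_\nu$ with $E^\nu_{jbc}=-E^\nu_{jcb}$.
Adding~\eqref{eq.correction} changes $E^\nu_{jbc}$ by $\sum_\mu(D_b^{\mu\nu}Y^\mu_{jc}-D_c^{\mu\nu}Y^\mu_{jb})$.
Choose the correction that minimizes $\sum|E^\nu_{jbc}|^2$.
The resulting array is orthogonal to every such change, which says that
\begin{equation}
\label{eq.gauge}
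G_c^{\mu\nu}:=\sum_{j,b}\overline{Y^\mu_{jb}}E^\nu_{jbc}
\qquad\text{satisfies}\qquad
G_c^{\mu\nu}=-G_c^{\nu\mu}.
\end{equation}

We claim that the defect now vanishes.
We have
\[
\by^\T\bs{E}(\bx,\bx',\by)\bx''
=\big(L_{\bx}\beta(\bx',\by),\beta(\bx'',\by)\big)-\big(L_{\bx'}\beta(\bx,\by),\beta(\bx'',\by)\big).
\]
Since the operators are symmetric, the sum of this expression over the cyclic permutations of $\bx,\bx',\bx''$ is zero.
Let $\Xi_{iajbc}:=\be_i^\T\bs{E}(\be_b,\be_c,\be_j)\be_a$, which is the tensor in Lemma~\ref{lem.flips}, and let $s'$ exchange $a$ and $c$.
After polarizing in $\by$, the vanishing of the cyclic sum becomes
\[
(1-s-s')(1+t)\Xi=0.
\]
Take the inner product with $\Xi$.
Since $\Xi$ is antisymmetric in $b$ and $c$, the terms with $s'$ equal those with $s$, and so
\[
\|\Xi\|^2+\langle\Xi,t\Xi\rangle-2\langle\Xi,s\Xi\rangle
=2\langle\Xi,st\,\Xi\rangle.
\]
Meanwhile, \eqref{eq.gauge} gives
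\[
\langle\Xi,st\,\Xi\rangle
=\sum\overline{Y^\mu_{ia}E^\mu_{jbc}}\,Y^\nu_{jb}E^\nu_{iac}
=\sum_{c,\mu,\nu}G_c^{\mu\nu}\,\overline{G_c^{\nu\mu}}
=-\sum_{c,\mu,\nu}|G_c^{\mu\nu}|^2
\leq0.
\]
By Lemma~\ref{lem.flips}(b), we conclude that $\Xi=0$, as claimed.
Pairing the identity $\bs{E}=\mathbf{0}$ with $\bB$ yields
\begin{equation}
\label{eq.Codazzi}
(L_{\bx}\bB)\bx'=(L_{\bx'}\bB)\bx
\qquad\text{for all }\bB\in\cS.
\end{equation}

Finally, fix $\bB\in\cS$ and put $\bs{K}(\bx,\bx'):=(L_{\bx}L_{\bx'}-L_{\bx'}L_{\bx})\bB$.
By~\eqref{eq.L} and~\eqref{eq.Codazzi}, this matrix annihilates $\bx_1$, so it lies in $\cN$.
By~\eqref{eq.Codazzi}, the vector $(L_{\bx}L_{\bx'}\bB)\bx''$ is symmetric in $\bx$ and $\bx''$, so the cyclic sum of $\bs{K}(\bx,\bx')\bx''$ vanishes.
Thus the tensor $\Theta_{iabc}:=\be_i^\T\bs{K}(\be_b,\be_c)\be_a$ satisfies $(1-s-s')\Theta=0$.
Lemma~\ref{lem.flips}(a), applied to a tensor supported on a single value of $j$, then gives
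\[
\|\Theta\|^2=2\langle\Theta,s\Theta\rangle\leq2\varepsilon\|\Theta\|^2.
\]
Since $\varepsilon<\frac12$, we have $\Theta=0$, i.e., the operators commute.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.companion}]
Let $\bB$ be a common eigenvector of the operators in Lemma~\ref{lem.operators}.
By~\eqref{eq.L}, every $\bB\bx$ is a multiple of $\bB\bx_1$, so after scaling, $\bB=\bv\bw^*$ for unit vectors $\bv$ and $\bw$.
We show that these vectors are parallel.
Put $\kappa:=|\bv^*\bw|^2$.
Since $\bB\in\cS$, equations~\eqref{eq.flat} and~\eqref{eq.tight Phi} give
\[
\langle\bv\bv^*,\Phi(\bw\bw^*)\rangle=\langle\bB,\Phi(\bB)\rangle=1+\frac{\varepsilon\kappa}{d}.
\]
Put $\bA:=\bv\bv^*+\bw\bw^*$.
Since $\Phi\succeq0$, we have
\[
4+\frac{4\varepsilon\kappa}{d}
\leq\langle\bA,\Phi(\bA)\rangle
\leq\|\bA\|^2+\frac{\varepsilon}{d}\tr(\bA)^2
=2+2\kappa+\frac{4\varepsilon}{d}.
\]
That is, $(1-\kappa)(2-\frac{4\varepsilon}{d})\leq0$, and so $\kappa=1$.

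Every common eigenvector is therefore a multiple of a rank-one orthogonal projection, and in particular $(\bB,\bB)\neq0$.
Its orthogonal complement with respect to $(\cdot,\cdot)$ is nondegenerate and invariant under every $L_{\bx}$.
If this complement is nonzero, it contains another common eigenvector.
Continuing in this way, we obtain an orthonormal basis for $(\cdot,\cdot)$ of the form $\{\omega_\ell\bu_\ell\bu_\ell^*\}_{\ell=1}^{d+k}$, where $\omega_\ell>0$ and $\|\bu_\ell\|=1$.
Orthonormality says that
\[
\omega_\ell\omega_m\big(|\bu_\ell^*\bu_m|^2-\gamma\big)=\delta_{\ell m},
\]
so $\omega_\ell^2=\frac{1}{1-\gamma}$ for every $\ell$, and $|\bu_\ell^*\bu_m|^2=\gamma$ whenever $\ell\neq m$.
Expanding $\Phi(\bA)$ in this basis by means of~\eqref{eq.reproducing} gives
\begin{equation}
\label{eq.companion}
\Phi(\bA)=\frac{1}{1-\gamma}\sum_\ell(\bu_\ell^*\bA\bu_\ell)\,\bu_\ell\bu_\ell^*.
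\end{equation}
Taking $\bA=\bI$ shows that the $\bu_\ell$ are the columns of an equiangular tight frame $\bU$.
Since $\bu_\ell\bu_\ell^*\in\cS$, we have $|\bx_m^*\bu_\ell|^2=\frac1d$.
Finally, comparing~\eqref{eq.Phi} and~\eqref{eq.companion} at $\bA=\bz\bz^*$ gives
\[
\frac{1}{1-\alpha^2}\sum_m|\bx_m^*\bz|^4+\frac{1}{1-\gamma}\sum_\ell|\bu_\ell^*\bz|^4=2\|\bz\|^4
\qquad\text{for all }\bz\in\mathbb{C}^d,
\]
which is the defining identity of a weighted projective $2$-design.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.second gap}]
Theorem~\ref{thm.companion} provides a $d\times(d+k)$ equiangular tight frame, whose Naimark complement has size $k\times(d+k)$.
By Gerzon's bound and the Singer--Zauner gap in dimension $k$, either $d+k=k^2$ or $d+k\leq k^2-k+1$.
That is, $d=k(k-1)$ or $d\leq(k-1)^2$.

In~(a), we have $k\geq2$ and $d\geq\max\{6,k^2+1\}\geq\binom{k+2}{2}$, while $d>k^2$ rules out both alternatives.
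In~(b), the Singer--Zauner gap leaves only the three listed values of $n$ unless $k\geq2$.
In that case $d>(k-1)^2$.
We also have $d\geq\binom{k+2}{2}$, because $\binom{k+2}{2}\leq28$ for $k\leq6$ and $\binom{k+2}{2}\leq(k-1)^2$ for $k\geq7$.
Hence $d=k(k-1)$.
\end{proof}

\section{Removing the tightness hypothesis}
\label{sec.nontight}

We now prove Theorem~\ref{thm.nontight}, using only \eqref{eq.Phi}--\eqref{eq.hyperplane}.
Suppose $n>d^2-d+1$ and $\alpha^2\neq\frac{1}{d+1}$.
By Gerzon's bound, the vectors span $\mathbb{C}^d$, so $\bS$ is positive definite.
Equation~\eqref{eq.hyperplane} shows that
\begin{equation}
\label{eq.positivity}
\tr(\bS\bA)=0
\quad\Longrightarrow\quad
\langle\bA,\Phi(\bA)\rangle=\|\bA-\Pi_\cD\bA\|^2+|\tr(\bA)|^2\geq0,
\end{equation}
with equality only if $\Phi(\bA)=\mathbf{0}$.
Furthermore, $\Phi(\bv\bv^*)\neq\mathbf{0}$ for every unit vector $\bv$.
Otherwise, self-adjointness gives $\bv^*\Phi(\bI)\bv=\bv^*\Phi(\bP_1)\bv=0$, and then~\eqref{eq.values} forces $\alpha^2=\frac{1}{d+1}$.

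Since $\Phi$ vanishes on $\cD$, its rank is at most $d^2+1-n<d$.
So for every $\bx$, the conjugate-linear map $M_{\bx}\colon\by\mapsto\Phi(\bx\by^*)$ has a nontrivial kernel.
Call $\bx$ \textit{regular} if the rank of $M_{\bx}$ is as large as possible.
Regular vectors are dense in $\mathbb{C}^d$.
Choose a regular $\bx$ and a unit vector $\bv\in\ker(M_{\bx})$, and put $\bZ:=\Phi(\bv\bv^*)\neq\mathbf{0}$.
We claim that
\[
\bZ\bx=\mathbf{0},
\qquad
\bZ\bv=\mathbf{0},
\qquad
\bZ\succeq0.
\]
First, $\bZ\bx=\Phi(\bx\bv^*)\bv=\mathbf{0}$ by~\eqref{eq.flat}.
Next, $M_{\bx+\tau\bv}(\bv)=\tau\bZ$.
If $\bZ$ were outside the image of $M_{\bx}$, then $M_{\bx+\tau\bv}$ would have larger rank than $M_{\bx}$ for small $\tau\neq0$.
So $\bZ=\Phi(\bx\by^*)$ for some $\by$, and $\bv^*\bZ=\by^*\Phi(\bx\bv^*)=\mathbf{0}$ by~\eqref{eq.flat}.
As $\bZ$ is Hermitian, $\bZ\bv=\mathbf{0}$.
Finally, given $\bw$, subtract a multiple of $\bv$ to obtain $\bw'$ with $\bv^*\bS\bw'=0$.
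Then~\eqref{eq.flat} and~\eqref{eq.positivity} give
\[
\bw^*\bZ\bw=(\bw')^*\bZ\bw'=\langle\bw'\bv^*,\Phi(\bw'\bv^*)\rangle\geq0.
\]

Now choose a regular $\tilde\bx$ with $\bZ\tilde\bx\neq\mathbf{0}$, and construct $\tilde\bv$ and $\tilde\bZ$ from it in the same way.
Select $\tau>0$ so that $\bA:=\bv\bv^*-\tau\tilde\bv\tilde\bv^*$ satisfies $\tr(\bS\bA)=0$.
Then
\[
\langle\bA,\Phi(\bA)\rangle=-2\tau\,\tilde\bv^*\bZ\tilde\bv\leq0,
\]
so equality holds in~\eqref{eq.positivity}, and $\bZ=\tau\tilde\bZ$.
But then $\bZ\tilde\bx=\tau\tilde\bZ\tilde\bx=\mathbf{0}$, contradicting the choice of $\tilde\bx$.
\qed

\end{document}
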